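# A short proof of the error bounds for community recovery in non-binary stochastic block models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avrachenkov, Dreveton and Leskelä bounded the minimum average classification error of a homogeneous stochastic block model from both sides, for any number of nodes and blocks and any measurable interaction space. This article gives a short, self-contained proof of their theorem, with sharper bounds. The argument is based on the graph of node pairs on which two partitions disagree. The lower bound follows from a test concerning one node pair, and the upper bound from an exponential moment that factorises over the nodes. The sharp consistency thresholds and the optimal error exponent are derived as consequences.

**MSC:** 62H30.

**Keywords:** stochastic block model, community recovery, Rényi divergence, Mirkin distance, maximum likelihood.

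## 1 Introduction

A stochastic block model (SBM) describes a network in which the law of the interaction between two nodes is determined by their hidden communities. An interaction may be a link, a weight, or an entire time series. Suppose that $N$ nodes are assigned uniformly at random to $K$ communities, and that interactions have law $f$ inside communities and law $g$ between them. Avrachenkov, Dreveton and Leskelä [1] showed that the difficulty of recovering the communities is governed by $NI/K$, where $I$ is the Rényi divergence of order $1/2$ between $f$ and $g$. Their main theorem is a pair of finite-sample error bounds requiring no regularity of $f$ and $g$.

Two obstacles account for most of the length of its proof. In the lower bound, whether a node counts as misclassified depends on a label permutation, which in turn depends on all nodes. In the upper bound, the union bound over labellings with a given number of errors is useless when that number is small, and the sum has to be cut into several ranges. The present article removes both obstacles.

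### 1.1 Related work

Zhang and Zhou [12] found the minimax error exponent for binary SBMs. Yun and Proutière [11] treated categorical interactions, and Xu, Jog and Loh [10] treated weighted networks. Gao, Ma, Zhang and Zhou [4] gave a streamlined minimax lower bound argument in which most labels are frozen. A related restriction of the parameter space is used for mixture models in [2].

Several tools used below are known. Pair-counting distances were compared with the classification error by Meilă [8], and two-regime inequalities of the kind in Lemma B.1 appear in [1, 12]. Passing from clustering to the co-membership of two nodes is familiar from computational lower bounds [3]. See also [5] for pair losses in SBMs of bounded degree. The tilting in Lemma A.1 is classical [9], and the identity is written out by Zhou and Li [14]. Bounding a risk through an exponential moment and Jensen's inequality is a standard device in density estimation [13]. Section 4 compares the proofs in more detail.

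### 1.2 Main contributions

1. We prove the lower bound of [1] by testing whether two given nodes share a block. The prefactor improves from $K^{-3}/84$ to order $K^{-1}$, and the subtracted remainder disappears.
2. We prove the upper bound of [1] by evaluating a single product. The exponent correction $\kappa$ disappears, and the block sizes of the estimator never need to be controlled.
3. We base both bounds on one elementary lemma about the disagreement graph of two partitions.

Apart from the Jensen and Cauchy–Schwarz inequalities, the only result used without proof is the Chernoff bound for a binomial variable.

### 1.3 Outline

Section 2 sets up the model. Section 3 states the bounds and derives the theorem of [1] and its asymptotic consequences. Section 4 discusses earlier proofs, and Section 5 concludes. The bounds are proved in Appendices A–D.

## 2 Model description and notations

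### 2.1 Homogeneous stochastic block model

Let $N\ge1$ and $K\ge2$. Let $f,g$ be probability densities with respect to a sigma-finite measure on a measurable space $\mathcal S$. Reference measures are omitted from integrals. Given a node labelling $\sigma:[N]\to[K]$, the observations $X_{ij}$, $i<j$, are independent, with density $f$ if $\sigma(i)=\sigma(j)$ and density $g$ otherwise.

We write $P_\sigma$ for the law of $X=(X_{ij})$ and for its product density, and $E_\sigma$ for the corresponding expectation. These depend on $\sigma$ only through the induced partition $[\sigma]$. Under $\mathbb P$ and $\mathbb E$, the labelling is itself uniformly distributed on $[K]^N$.

### 2.2 Classification error

Let $\operatorname{Ham}$ be the Hamming distance, and let
$$
\operatorname{Ham}^*(\sigma,\tau)=\min_{\rho\in\operatorname{Sym}(K)}\operatorname{Ham}(\sigma,\rho\circ\tau).
$$
The minimum average classification error is
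$$
R=\min_{\hat\sigma}\ \frac1N\,\mathbb E\operatorname{Ham}^*(\sigma,\hat\sigma),
$$
where $\hat\sigma=\hat\sigma(X)$ ranges over all estimators. A *maximum likelihood (ML) estimator* maximises $\tau\mapsto P_\tau(X)$ over $[K]^N$, with ties broken arbitrarily.

The *disagreement graph* $G(\sigma,\tau)$ has node set $[N]$. Its edges are the pairs $\{i,j\}$ for which
$$
s_{ij}=1\{\sigma(i)=\sigma(j)\}-1\{\tau(i)=\tau(j)\}\tag{2.1}
$$
is nonzero. Its number of edges, denoted by $d(\sigma,\tau)$, is half the Mirkin distance.

### 2.3 Consistent estimators

Asymptotic statements concern a sequence of models along which $N,K,\mathcal S,f,g$ may all vary. We write $a\ll b$ for $a=o(b)$, $a\lesssim b$ for $a=O(b)$, and $a\asymp b$ for $a\lesssim b\lesssim a$. The symbol $\Omega(1)$ stands for a positive quantity bounded away from zero. An estimator is *consistent* if $\mathbb E\operatorname{Ham}^*(\sigma,\hat\sigma)=o(N)$, and *strongly consistent* if this expectation is $o(1)$.

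### 2.4 Information-theoretic divergences

Let $I=-2\log\int\sqrt{fg}$. If $I=\infty$, distinct partitions give mutually singular laws, so an ML estimator is almost surely exact and $R=0$. We therefore assume that $I<\infty$. Then $h=e^{I/2}\sqrt{fg}$ is a probability density, and we set
$$
J=\int_{\{fg>0\}} h\,\log^2\frac fg .
$$
This quantity is finite by Lemma A.2.

## 3 Results for general SBMs

### 3.1 Finite-sample bounds

**Theorem 3.1.** *Consider a homogeneous SBM with $N\ge2$ nodes and $K\ge2$ blocks, and let $M=1+2(N-2)/K$. Then*
$$
R\ \ge\ \frac1{2K}\,e^{-\frac12MI-\frac12\sqrt{MJ}}.\tag{3.1}
$$
*For all $0\le\epsilon\le\zeta\le\frac1{16}$,*
$$
R\ \le\ e(K-1)\,e^{-(1-\zeta)\frac NKI}+K^Ne^{-(\zeta-\epsilon)(N/K)^2I}+Ke^{-\frac12\epsilon^2\frac NK},\tag{3.2}
$$
*and the average classification error of every ML estimator obeys this upper bound.*

*Proof.* Inequality (3.1) is Proposition C.1. For (3.2), set
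$$
n=(1-\epsilon)\frac NK,\qquad m=2(\zeta-\epsilon)\frac NK .
$$
A binomial variable $B$ satisfies $\mathbb P(B\le(1-\epsilon)\mathbb EB)\le e^{-\epsilon^2\mathbb EB/2}$ [6, Theorem 2.1]. Hence the last term of (3.2) bounds the probability that some block of $\sigma$ has fewer than $n$ nodes.

To every other $\sigma$ we apply Proposition D.1, noting that $\zeta\le\frac1{16}$ gives $m\le n/8$. Its parameter $\lambda$ equals $(1-\zeta)NI/K$, and $\lambda m\ge(\zeta-\epsilon)(N/K)^2I$. This gives the first two terms. ∎

The main theorem of [1], the first theorem in Section 3.1 of that article, now follows with its original constants.

**Corollary 3.2** (Avrachenkov, Dreveton and Leskelä). *Let $N\ge1$ and $K\ge2$, and define*
$$
I_{21}=\Big(\frac12-\frac1K\Big)\frac IK+\frac J{2K},\qquad
\kappa=56\max\Big\{K^2e^{-\frac{NI}{8K}},\ \frac KN\Big\}.
$$
*Then*
$$
R\ \ge\ \frac1{84}K^{-3}e^{-\frac NKI-\sqrt{8NI_{21}}}-\frac16e^{-\frac N{8K}},\tag{3.3}
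$$
*and for all $0\le\epsilon\le\zeta\le\frac1{21}$,*
$$
R\ \le\ 8e(K-1)e^{-(1-\zeta-\kappa)\frac NKI}+K^Ne^{-\frac14(\frac\zeta{K-1}-\epsilon)(N/K)^2I}+2Ke^{-\frac13\epsilon^2\frac NK}.\tag{3.4}
$$

*Proof.* Each term of (3.2) is at most the corresponding term of (3.4), and $R=0$ when $N=1$. This proves (3.4).

For (3.3), we may assume that the right side is positive. Then $(\frac18-I)\frac NK>\log(14K^3)>1$, so that $I<\frac18$ and $N>8K$. Because $M\le1+2N/K\le4N/K$ and $I_{21}\ge J/(2K)$,
$$
\tfrac12MI\le\tfrac NKI+\tfrac1{16},\qquad \tfrac12\sqrt{MJ}\le\sqrt{NJ/K}\le\sqrt{8NI_{21}} .
$$
Now (3.1) implies (3.3), since $e^{-1/16}/(2K)\ge K^{-3}/84$. ∎

**Remark 3.3.** In Appendix C of [1], the first term of $I_{21}$ contains $I^2$ in place of $I$. The proof above uses only $I_{21}\ge J/(2K)$, and so covers both versions.

### 3.2 General information thresholds

We next recover the second theorem of [1, Section 3.1].

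**Corollary 3.4** (Avrachenkov, Dreveton and Leskelä). *Let $N\gg1$ and $K\asymp1$.*

*(i) Consistent estimation is possible if $I\gg N^{-1}$, and impossible if $I\lesssim N^{-1}$.*

*(ii) Strongly consistent estimation is possible if $I\ge(1+\Omega(1))\frac{K\log N}N$, and impossible if $I\le(1-\Omega(1))\frac{K\log N}N$.*

*(iii) If $N^{-1}\ll I\ll1$, then $R=e^{-(1+o(1))NI/K}$.*

*Proof.* When $I\lesssim1$, Lemma A.2 gives $J\lesssim I$, and (3.1) yields
$$
\log R\ge-\frac{NI}K-O\big(1+\sqrt{NI}\big).
$$
This proves both impossibility statements and the lower bound in (iii).

Conversely, let $I'\le I$ satisfy $N^{-1}\ll I'\ll1$. The right side of (3.2) can only grow when $I$ is replaced by $I'$. Make this replacement, and choose
$$
\epsilon=\sqrt{2I'},\qquad\zeta=\epsilon+\frac{K^2\log K}{NI'}+\frac KN=o(1).
$$
The last two terms become $e^{-NI'/K}$ and $Ke^{-NI'/K}$. Therefore $R\le e^{-(1-o(1))NI'/K}$. Taking $I'=I$ completes (iii), and taking $I'=\min\{I,N^{-1/2}\}$ proves both possibility statements. ∎

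## 4 Technical comparison with related work

The proof in [1] is the only earlier proof of Corollary 3.2 known to us. Its Appendices B–D contain twelve lemmas and rely on further preliminaries. The present proof has three short lemmas and one proposition for each bound.

**Lower bound.** Building on [10, 12], the argument in [1] shows that the optimal label permutation is unique near the truth. It then replaces the loss by a count of critical nodes, discards unbalanced labellings, and changes measure to an auxiliary model whose interaction laws are optimised. The shorter reduction of [4] fixes the permutation by freezing most labels. It requires a restricted parameter space and a choice of the fraction of free nodes, and it concerns the minimax risk.

The event that two nodes are wrongly joined or separated involves no permutation. Its probability can be bounded directly under the uniform prior, with none of these constructions. The randomness of the block sizes even helps, because it makes the terms of the log-likelihood ratio orthogonal.

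**Upper bound.** The analyses in [1, 12] bound the probability of each possible number of errors and then sum over ranges that depend on the signal strength. The recent work [7] extends the analysis of [12] to approximate maximisers. In [1], the summation needs two cut-offs and a case distinction. Moreover, the comparison of partitions there involves the largest estimated block, so unbalanced estimates require their own argument.

Lemma B.1 places no condition on the estimated blocks. The exponential moment in Proposition D.1 replaces the binomial coefficient estimates, the geometric series and the case distinction. It applies whether the expected number of errors is small or large. One cut-off remains, and it corresponds to the free parameter $\zeta$ in the statement.

## 5 Conclusions and future work

The finite-sample bounds and general recovery thresholds of [1] follow from elementary properties of the disagreement graph and one formula for the overlap of two likelihoods. We have not revisited the algorithms, the Markov chain divergence formulas, or the auxiliary inhomogeneous lower bound of [1]. For inhomogeneous models, the overlap is no longer determined by the disagreement graph, and it would be interesting to find an equally short treatment.

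## Appendix A: Preliminaries

The first lemma computes the overlap of two likelihoods. It is used for both bounds.

**Lemma A.1.** *Let $W_{ij}$ be independent variables, indexed by unordered node pairs, each having the law of $\log(f/g)$ under $h$. For fixed labellings $\sigma,\tau$, with $s_{ij}$ as in (2.1),*
$$
\int\min\{P_\sigma,P_\tau\}=e^{-\frac12d(\sigma,\tau)I}\ E\exp\Big(-\frac12\Big|\sum_{i<j}s_{ij}W_{ij}\Big|\Big).
$$
*In particular, the left side is at most $e^{-d(\sigma,\tau)I/2}$.*

*Proof.* Only the set where $P_\sigma P_\tau>0$ contributes. On this set,
$$
\min\{P_\sigma,P_\tau\}=\sqrt{P_\sigma P_\tau}\;e^{-\frac12|\log(P_\sigma/P_\tau)|},
\qquad
\log\frac{P_\sigma}{P_\tau}(x)=\sum_{ij\in G(\sigma,\tau)}s_{ij}\log\frac fg(x_{ij}).
$$
Furthermore, $\sqrt{P_\sigma P_\tau}$ equals $e^{-d(\sigma,\tau)I/2}$ times a product probability density whose factor at each edge of $G(\sigma,\tau)$ is $h$. ∎

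The next estimate and its proof are from [1, Appendix C]. Beyond the finiteness of $J$, it is needed only in Corollary 3.4.

**Lemma A.2.** $J\le8(e^{I/2}-1)$.

*Proof.* Where $fg>0$, put $u=\frac14\log(f/g)$. Then
$$
(\sqrt f-\sqrt g)^2=4\sqrt{fg}\,\sinh^2u\ \ge\ 4\sqrt{fg}\,u^2=\tfrac14\sqrt{fg}\,\log^2(f/g).
$$
Integrating gives $2(1-e^{-I/2})\ge\frac14e^{-I/2}J$. ∎

## Appendix B: Comparing partitions

**Lemma B.1.** *Let $\sigma,\tau:[N]\to[K]$, and write $\ell=\operatorname{Ham}^*(\sigma,\tau)$ and $d=d(\sigma,\tau)$. Then*

*(i) $d\le(N-1)\ell$.*

*If each of the $K$ blocks of $\sigma$ has at least $n>0$ nodes, then also*

*(ii) $d\ge\ell(2n-\ell)$,*

*(iii) $d\ge n\ell/4$.*

*Proof.* Permuting the labels of $\tau$ does not change $G=G(\sigma,\tau)$. We may thus assume that $A=\{i:\sigma(i)\ne\tau(i)\}$ has size $\ell$.

(i) Every edge of $G$ has an endpoint in $A$.

(ii) Let $i\in A$. The two blocks of $\sigma$ with labels $\sigma(i)$ and $\tau(i)$ together contain at least $2n-\ell$ nodes $j\notin A$. For each such node, the label $\sigma(j)=\tau(j)$ equals exactly one of $\sigma(i)$ and $\tau(i)$, so $j$ is adjacent to $i$. Hence at least $\ell(2n-\ell)$ edges leave $A$.

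(iii) Let $\{i,j\}$ be an edge, and let $k$ satisfy $\sigma(k)=\sigma(i)$. If $\tau(k)\ne\tau(i)$, then $k$ is adjacent to $i$. Otherwise $k$ carries the same two labels as $i$, and is therefore adjacent to $j$. It follows that $\deg i+\deg j\ge n$.

Consequently, the nodes of degree less than $n/2$ span no edge. On these nodes $\sigma$ and $\tau$ induce the same partition, so they agree there after a permutation of $[K]$. The remaining nodes number at most $2d/(n/2)$, and so $\ell\le4d/n$. ∎

## Appendix C: Proof of the lower bound of Theorem 3.1

**Proposition C.1.** *Let $N\ge2$ and $M=1+2(N-2)/K$. Every estimator satisfies*
$$
\frac1N\,\mathbb E\operatorname{Ham}^*(\sigma,\hat\sigma)\ \ge\ \frac1{2K}\,e^{-\frac12MI-\frac12\sqrt{MJ}}.
$$

*Proof.* Let $F_{ij}$ be the event that $\{i,j\}$ is an edge of $G(\sigma,\hat\sigma)$. By Lemma B.1(i),
$$
\frac1N\,\mathbb E\operatorname{Ham}^*(\sigma,\hat\sigma)\ \ge\ \frac1{N(N-1)}\sum_{i<j}\mathbb P(F_{ij})\ \ge\ \frac12\min_{i<j}\mathbb P(F_{ij}).\tag{C.1}
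$$

Fix $i<j$, and condition on the labels $\sigma_{-i}$ of all nodes other than $i$. Let $a=\sigma(j)$, and let $b$ be the next label in cyclic order. The two completions $\sigma^a,\sigma^b$ that give node $i$ these labels each have conditional probability $1/K$. If $\hat\sigma(x)$ separates $i$ from $j$, it is wrong about this pair under $\sigma^a$. Otherwise it is wrong under $\sigma^b$. Therefore
$$
\mathbb P(F_{ij}\mid\sigma_{-i})\ \ge\ \frac1K\int\min\{P_{\sigma^a},P_{\sigma^b}\}.\tag{C.2}
$$

The two completions can disagree only on pairs $\{i,k\}$, for which the signs (2.1) are
$$
s_k=1\{\sigma(k)=a\}-1\{\sigma(k)=b\},\qquad k\ne i.
$$
Put $D=\sum_{k\ne i}s_k^2=d(\sigma^a,\sigma^b)$ and $S=\sum_{k\ne i}s_kW_{ik}$, where the variables $W_{ik}$ of Lemma A.1 are independent of $\sigma$.

We have $s_j=1$. Given $\sigma(j)$, the other $N-2$ signs are independent, with mean zero and second moment $2/K$. In particular, $\mathbb E s_ks_{k'}=0$ for all $k\ne k'$. Hence
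$$
\mathbb ED=M,\qquad\mathbb ES^2=MJ.
$$
Average (C.2) over $\sigma_{-i}$. Lemma A.1, Jensen's inequality and the Cauchy–Schwarz inequality give
$$
K\,\mathbb P(F_{ij})\ \ge\ \mathbb E\,e^{-\frac12DI-\frac12|S|}\ \ge\ e^{-\frac12MI-\frac12\mathbb E|S|}\ \ge\ e^{-\frac12MI-\frac12\sqrt{MJ}}.
$$
The claim follows from (C.1). ∎

## Appendix D: Upper bound on ML estimation error

**Proposition D.1.** *Suppose that each of the $K$ blocks of $\sigma$ has at least $n>0$ nodes. Let $m$ be a real number with $0\le m\le n/8$, and let $\lambda=(n-m/2)I$. Every ML estimator satisfies*
$$
\frac1N\,E_\sigma\operatorname{Ham}^*(\sigma,\hat\sigma)\ \le\ (K-1)e^{1-\lambda}+K^Ne^{-\lambda m}.
$$

*Proof.* For any labelling $\tau$, with $\ell=\operatorname{Ham}^*(\sigma,\tau)$, we have
$$
d(\sigma,\tau)\ge(2n-m)\min\{\ell,m\}.
$$
For $\ell\le n$ this follows from Lemma B.1(ii), because $t(2n-t)$ increases on $[0,n]$. For $\ell>n$, Lemma B.1(iii) gives $d(\sigma,\tau)\ge n^2/4\ge2nm$.

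On the event $[\hat\sigma]=[\tau]$ we have $P_\tau(X)\ge P_\sigma(X)$. By Lemma A.1,
$$
P_\sigma\big([\hat\sigma]=[\tau]\big)\ \le\ \int\min\{P_\sigma,P_\tau\}\ \le\ e^{-\lambda\min\{\ell,m\}}.\tag{D.1}
$$

Write $L=\operatorname{Ham}^*(\sigma,\hat\sigma)$ and $Y=L\,1\{L\le m\}$. There are at most $K^N$ possible partitions, so (D.1) implies
$$
P_\sigma(L>m)\le K^Ne^{-\lambda m}.
$$

Next, the event $Y=0$ contributes at most $1$ to $E_\sigma e^Y$. By (D.1), a partition at distance $\ell\in[1,m]$ from $[\sigma]$ contributes at most $e^{(1-\lambda)\ell}$. Represent each such partition by a labelling $\tau$ with $\operatorname{Ham}(\sigma,\tau)=\ell$, and enlarge the sum to all labellings $\tau\ne\sigma$. This gives
$$
E_\sigma e^Y\ \le\ 1+\sum_{\tau\ne\sigma}e^{(1-\lambda)\operatorname{Ham}(\sigma,\tau)}\ =\ \big(1+(K-1)e^{1-\lambda}\big)^N .
$$
By Jensen's inequality,
$$
E_\sigma Y\le\log E_\sigma e^Y\le N(K-1)e^{1-\lambda}.
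$$
The claim follows because $L\le Y+N\,1\{L>m\}$. ∎
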